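\documentclass[12pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\ex}{ex}
\newcommand{\tex}{\widetilde{\ex}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{Path numbers of tournaments and robust outexpanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2023, Gir\~ao, Granet, K\"uhn, Lo, and Osthus conjectured a formula for the minimum number of directed paths needed to decompose a large tournament. It extends a 1976 conjecture of Alspach, Mason, and Pullman to odd orders. We prove their conjecture, and so determine the path number of every large tournament. The main step is to decompose robust outexpanders of linear minimum semidegree, which need not be close to regular, into paths with prescribed ends.
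\end{abstract}

\section{Introduction}

Our digraphs are finite and loopless, with at most one edge in each direction between two vertices. All paths and cycles are directed. The \emph{path number} $\pn(D)$ of a digraph $D$ is the least number of paths into which $E(D)$ can be partitioned. Its study goes back to Alspach and Pullman~\cite{AP} in 1974.

There are two easy lower bounds. Let $\ex_D(v)=d^+_D(v)-d^-_D(v)$ be the \emph{excess} of a vertex $v$. At least $\ex_D(v)$ paths start at $v$, so $\pn(D)$ is at least $\ex(D)=\frac12\sum_v|\ex_D(v)|$. Also, let $\Delta^0(D)$ and $\delta^0(D)$ be the largest and the smallest of all indegrees and outdegrees in $D$. A path uses at most one edge into and one edge out of each vertex, so
\[
\pn(D)\ge \tex(D):=\max\{\ex(D),\Delta^0(D)\}.
\]

Alspach, Mason, and Pullman~\cite{AMP} conjectured in 1976 that $\pn(T)=\ex(T)$ for every tournament $T$ of even order. For odd order, even the bound $\tex(T)$ can fail to be attained. Call $T$ \emph{exceptional} if it is regular, or if it arises from a regular tournament $T_0$ by adding two vertices $v_+,v_-$, the edge $v_-v_+$, and all edges from $v_+$ to $T_0$ and from $T_0$ to $v_-$. Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO} showed that $\pn(T)=\tex(T)+1$ for large exceptional $T$, and proposed the following.

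\begin{conj}[\cite{GGKLO}]\label{conj}
Every sufficiently large tournament $T$ that is not exceptional satisfies $\pn(T)=\tex(T)$.
\end{conj}

Lo, Patel, Skokan, and Talbot~\cite{LPST} proved that $\pn(T)=\ex(T)$ for $n$-vertex tournaments with $\ex(T)\ge Cn$, where $C$ is a constant. Path numbers have also been studied for random digraphs~\cite{EPS}, and for orientations of random regular graphs and of regular graphs of large girth~\cite{PY}. To our knowledge, the strongest result towards Conjecture~\ref{conj} is the next theorem. It settles the Alspach--Mason--Pullman conjecture for large tournaments and gives an asymptotic answer for odd order. Here $U^+(T)$ and $U^-(T)$ are the sets of vertices of positive and of negative excess.

\begin{thm}[\cite{GGKLO}]\label{thm:GGKLO}
For every $\beta>0$ there exists $n_0$ such that a non-exceptional tournament $T$ on $n\ge n_0$ vertices satisfies $\pn(T)=\tex(T)$ whenever
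\begin{enumerate}[(a)]
\item $\tex(T)\ge n/2+\beta n$, or
\item $\min\{|U^+(T)|,|U^-(T)|\}+\tex(T)-\ex(T)\ge\beta n$.
\end{enumerate}
\end{thm}

These results rest on robust expansion. For a set $S$ of vertices of an $n$-vertex digraph $D$, let $RN^+_\nu(S)$ be the set of vertices with at least $\nu n$ inneighbors in $S$. Then $D$ is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN^+_\nu(S)|\ge|S|+\nu n$ whenever $\tau n\le |S|\le(1-\tau)n$. K\"uhn and Osthus proved the following.

\begin{thm}[\cite{KO}]\label{thm:KO}
For every $\alpha>0$ there exists $\tau>0$ such that for every $\nu>0$ and all large $n$, every $r$-regular robust $(\nu,\tau)$-outexpander on $n$ vertices with $r\ge\alpha n$ decomposes into Hamilton cycles.
\end{thm}

In this paper, we prove Conjecture~\ref{conj}.

\begin{thm}\label{thm:tournament}
There exists $n_0$ such that every non-exceptional tournament $T$ on $n\ge n_0$ vertices satisfies $\pn(T)=\tex(T)$.
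\end{thm}

We obtain it from a result on robust outexpanders with arbitrary degrees.

\begin{thm}\label{thm:expander}
For all $0<\nu\le\tau\le\alpha/4$ there exists $n_0$ with the following property. Let $D$ be a robust $(\nu,\tau)$-outexpander on $n\ge n_0$ vertices. Let $s,t:V(D)\to\mathbb Z_{\ge0}$ satisfy $\sum_v s(v)=\sum_v t(v)=k\le n$, and suppose that for every vertex $v$,
\begin{enumerate}[(i)]
\item $d^+_D(v)-s(v)=d^-_D(v)-t(v)\ge\alpha n$;
\item $d^+_D(v)+t(v)\le k$;
\item $\min\{s(v),t(v)\}\le\alpha n/2$.
\end{enumerate}
Then $D$ decomposes into $k$ paths, each with at least one edge, such that exactly $s(v)$ of them start and exactly $t(v)$ of them end at each vertex $v$.
\end{thm}

The equality in (i) and the inequality (ii) are necessary. Indeed, the two sides of the equality count the paths with $v$ in their interior, and the left side of (ii) counts all paths containing $v$. To apply the theorem to tournaments we use a known source of expansion.

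\begin{lem}[\cite{KO}]\label{lem:38}
Let $0<1/n\ll\nu\ll\tau\ll\ve$. Every $n$-vertex oriented graph $D$ with $\delta^0(D)\ge(3/8+\ve)n$ is a robust $(\nu,\tau)$-outexpander.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:tournament} Assuming Theorem~\ref{thm:expander}]
Let $k=\tex(T)$. By Theorem~\ref{thm:GGKLO}(a) we may assume that $k<0.51n$. Then $\delta^0(T)\ge n-1-k\ge0.48n$, so Lemma~\ref{lem:38} applies. As $T$ is not regular, $k\ge\Delta^0(T)\ge n/2$. Let
\[
c(v)=k-\max\{d^+_T(v),d^-_T(v)\}=k-\tfrac{n-1}{2}-\tfrac12|\ex_T(v)|.
\]
Then $0\le c(v)\le0.02n$, and $k\ge n/2$ gives
\[
\sum_v c(v)=n\bigl(k-\tfrac{n-1}2\bigr)-\ex(T)\ge k-\ex(T).
\]
Hence there are integers $0\le r(v)\le c(v)$ with sum $k-\ex(T)$. Put
\begin{equation}\label{eq:st}
s(v)=\max\{\ex_T(v),0\}+r(v),\qquad t(v)=\max\{-\ex_T(v),0\}+r(v).
\end{equation}
Both functions have sum $k$. The common value in (i) is $\min\{d_T^+(v),d_T^-(v)\}-r(v)$, the left side of (ii) is $\max\{d_T^+(v),d_T^-(v)\}+r(v)$, and the left side of (iii) is $r(v)$. Thus Theorem~\ref{thm:expander} applies with $\alpha=1/3$, and $\pn(T)\le k$.
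\end{proof}

Theorem~\ref{thm:expander} has two further consequences. In both, $0<\nu\le\tau\le\alpha/4$ are fixed, $n$ is large, and $D$ is an $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\alpha n$.

\begin{coro}\label{cor:pn}
If $\ex(D)\ge\Delta^0(D)$, then $\pn(D)=\ex(D)$. Otherwise $\pn(D)$ equals $\Delta^0(D)$ or $\Delta^0(D)+1$.
\end{coro}

\begin{coro}\label{cor:cycles}
If $D$ is Eulerian, then it decomposes into exactly $\Delta^0(D)$ cycles.
\end{coro}

Pullman conjectured that $\pn(D)=\ex(D)$ for every orientation $D$ of a $d$-regular graph with $d$ odd (see~\cite{PY}). Here every excess is odd, so $\ex(D)\ge(n-1+|\ex_D(v)|)/2\ge\max\{d_D^+(v),d_D^-(v)\}$ for all $v$. Corollary~\ref{cor:pn} therefore confirms this conjecture for robustly expanding orientations of linear minimum semidegree. Corollary~\ref{cor:cycles} removes the regularity assumption from Theorem~\ref{thm:KO}.

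Theorem~\ref{thm:tournament} does not follow from Theorem~\ref{thm:GGKLO}. For odd $n$, take the tournament on $\mathbb Z_n$ in which $i$ dominates $i+1,\dots,i+(n-1)/2$. Reverse all edges between two consecutive intervals of length $\ell=\lceil\sqrt n/2\rceil+1$. The result has $\tex=\ex=2\ell^2=n/2+O(\sqrt n)$ and $|U^+|=|U^-|=\ell$, so for fixed $\beta$ and large $n$ neither (a) nor (b) holds. In a decomposition into $\tex$ paths, all paths start in $U^+$, and each vertex of $U^+$ lies on all but $O(\sqrt n)$ of them.

Our proof follows the plan used by Gao and Shan~\cite{GS} for the linear arboricity of irregular robust expanders. One deletes paths until the rest is nearly regular, adds auxiliary vertices to make it regular, and applies Theorem~\ref{thm:KO}. Earlier forms of this plan appear in~\cite{GKO,GGKLO}. Joining an auxiliary vertex to the prescribed ends would create parallel edges in the example above, so we use auxiliary vertices differently. We split the vertex set into two halves and finish in each half separately. For each half we first fix many edge-disjoint routes through the rest of the digraph. These routes have the same first and last vertex, and the prescribed ends are hidden inside them. One auxiliary vertex stands for all of the routes, so any Hamilton cycle of the half can be combined with any route.

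Two supporting steps adapt known techniques. Lemma~\ref{lem:approx} extends to irregular digraphs the method of~\cite{FLS,GGKLO} for closing path covers inside small random sets. The treatment of edges between the halves is modeled on the two-clique case of~\cite{CKLOT}. After preliminaries in Section~2, we prove Theorem~\ref{thm:expander} and the two corollaries in Section~3.

\section{Notation and Preliminaries}

For vertex sets $S$ and $T$, not necessarily disjoint, $e_D(S,T)$ is the number of edges $uv$ of $D$ with $u\in S$ and $v\in T$. A \emph{linear forest} is a union of vertex-disjoint paths, where single vertices are allowed. Its \emph{ends} are the first and last vertices of these paths. A \emph{matching} is a set of vertex-disjoint edges. A \emph{new edge} is an ordered pair of distinct vertices that is regarded as different from all edges already present, so adding new edges may give a multidigraph. When we say that at most $x$ edges are deleted \emph{at} a vertex, we mean at most $x$ in each direction.

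We write $[1,k]=\{1,\dots,k\}$, and $x=y\pm z$ for $|x-y|\le z$. Constants in a hierarchy $a\ll b$ are chosen from right to left, each sufficiently small in terms of those to its right. By Hall's Theorem, a bipartite graph with two classes of size $N$ and minimum degree at least $N/2$ has a perfect matching. We use this several times.

\subsection{Robust outexpanders}

It is convenient to have a version of robust expansion with one parameter. An $n$-vertex digraph $D$ is a \emph{$\nu$-expander} if
\[
e_D(S,T)\ge\nu|S||T|\quad\text{for all $S,T\subseteq V(D)$ with }|S|+|T|\ge(1-\nu)n.
\]
This property is preserved by decreasing $\nu$ and by adding edges.

\begin{lem}\label{lem:equiv}
Let $D$ be a digraph on $n$ vertices.
\begin{enumerate}[(a)]
\item If $\nu\le\tau\le\alpha/4$ and $D$ is a robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\alpha n$, then $D$ is a $(\nu^2/2)$-expander.
\item If $D$ is a $\nu$-expander, then $\delta^0(D)\ge\nu n$, and $D$ is a robust $(\nu\tau,\tau)$-outexpander for every $0<\tau<1$.
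\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $|S|+|T|\ge(1-\nu/2)n$. If $|S|<\tau n$, then every vertex of $S$ has at least $\alpha n/2$ outneighbors in $T$. If $|S|>(1-\tau)n$, then every vertex of $T$ has at least $\alpha n/2$ inneighbors in $S$. Otherwise $|RN^+_\nu(S)\cap T|\ge\nu n/2$, and so $e_D(S,T)\ge\nu^2n^2/2$.

(b) For the degree bound, let one of $S,T$ be a single vertex and the other $V(D)$. Now let $\tau n\le|S|\le(1-\tau)n$ and $T=V(D)\setminus RN^+_{\nu\tau}(S)$. If $|RN^+_{\nu\tau}(S)|<|S|+\nu\tau n$, then $T\neq\emptyset$ and $|S|+|T|\ge(1-\nu)n$. But $e_D(S,T)<\nu\tau n|T|\le\nu|S||T|$, a contradiction.
\end{proof}

By Lemma~\ref{lem:equiv}(b) and Theorem~\ref{thm:KO}, for fixed $\nu$ every large regular $\nu$-expander decomposes into Hamilton cycles. K\"uhn, Osthus, and Treglown~\cite{KOT} proved that if $1/n\ll\nu\le\tau\ll\alpha$, then every $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0\ge\alpha n$ is Hamiltonian. Hence every large $\nu$-expander is Hamiltonian.

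\begin{lem}\label{lem:stable}
Let $D$ be a $\nu$-expander on $n$ vertices.
\begin{enumerate}[(a)]
\item Let $1/n\ll\mu\ll\nu$. Obtain $D'$ from $D$ by deleting at most $\mu n$ vertices, deleting at most $\mu n$ edges at each vertex, and adding at most $\mu n$ vertices whose indegree and outdegree in $D'$ are at least $\nu n/2$. Then $D'$ is a $(\nu/10)$-expander.
\item Let $1/n\ll p,\nu$. Obtain $D'$ by keeping each edge of $D$ independently with probability $p$. With probability $1-o(1)$, $D'$ is a $(p\nu/10)$-expander and $\Delta^0(D')\le2pn$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=1$ in case (a). We have $\delta^0(D')\ge p\nu n/2$, by Chernoff's bound in case (b), which also gives the bound on $\Delta^0(D')$. Let $|S|+|T|\ge(1-p\nu/10)|V(D')|$. By symmetry assume $|S|\le|T|$, so that $|T|\ge n/3$.

If $|S|\le p\nu n/10$, then $T$ misses at most $p\nu n/4$ vertices of $D'$. Hence $e_{D'}(S,T)\ge p\nu n|S|/4$, which suffices. Otherwise $|S||T|\ge p\nu n^2/30$. In case (a), applying the expansion of $D$ to $S\cap V(D)$ and $T\cap V(D)$ gives $e_{D'}(S,T)\ge\nu|S||T|-4\mu n^2\ge\nu|S||T|/10$. In case (b), $e_{D'}(S,T)$ is binomial with mean at least $p\nu|S||T|=\Omega(n^2)$. Chernoff's bound and a union bound over the at most $4^n$ pairs finish the proof.
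\end{proof}

\begin{lem}[{\cite[Lemma 14.3]{GGKLO}}]\label{lem:cited-sample}
Let $0<1/n\ll\sigma\ll\nu'\ll\nu,\tau,\alpha\ll1$, and let $D$ be an $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\alpha n$. A uniformly random vertex set of any given size at least $\sigma n$ induces a robust $(\nu',4\tau)$-outexpander with probability at least $1-n^{-2}$.
\end{lem}

\begin{lem}\label{lem:sample}
Let $0<1/n\ll\sigma\ll\nu'\ll\nu$, and let $D$ be a $\nu$-expander on $n$ vertices. Let $S$ contain each vertex independently with probability $p\ge\sigma$. With probability $1-o(1)$, $D[S]$ is a $\nu'$-expander and every vertex of $D$ has at least $\nu|S|/2$ inneighbors and $\nu|S|/2$ outneighbors in $S$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is small. The degree bounds, and $|S|\ge\sigma n/2$, follow from Chernoff's bound. Apply Lemma~\ref{lem:equiv}(b) with $\tau=\nu/32$, and then Lemma~\ref{lem:cited-sample} conditionally on $|S|$. Finally apply Lemma~\ref{lem:equiv}(a) to $D[S]$ with $\alpha=\nu/2$.
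\end{proof}

\subsection{Cycles through linear forests}

\begin{lem}\label{lem:link}
Let $0<1/n\ll\mu\ll\nu$. Let $G$ be a digraph and $S$ a set of $n$ of its vertices. Suppose that $G[S]$ is a $\nu$-expander and that every vertex of $G$ has at least $\nu n$ inneighbors and $\nu n$ outneighbors in $S$. Let $F$ be a linear forest with $V(F)\subseteq V(G)$, whose edges need not lie in $G$. If $F$ has at most $\mu n$ components and at most $\mu n$ vertices in $S$, then there is a cycle $C\supseteq F$ with $V(C)=S\cup V(F)$ and $E(C)\setminus E(F)\subseteq E(G)$.
\end{lem}

\begin{proof}
Start with $G[S\setminus V(F)]$ and add one vertex for each component $P$ of $F$. Give it the inneighbors of the first vertex of $P$ and the outneighbors of the last vertex of $P$ that lie in $S\setminus V(F)$. By Lemma~\ref{lem:stable}(a) this digraph is a $(\nu/10)$-expander, so it has a Hamilton cycle. Replace each added vertex by its path.
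\end{proof}

Taking $S=V(G)$, we see that every small linear forest extends to a Hamilton cycle by edges of an expander.

\begin{lem}\label{lem:regular}
Let $0<1/n\ll\nu'\ll\xi\ll\nu$, and let $r$ be an integer with $\xi n\le r\le10\xi n$. Every $n$-vertex $\nu$-expander $D$ has a spanning $r$-regular subdigraph that is a $\nu'$-expander.
\end{lem}

\begin{proof}
Choose $p$ with $\nu'\ll p\ll\xi$. By Lemma~\ref{lem:stable}(b), $D$ contains a spanning $\nu'$-expander $R_0$ with $\Delta^0(R_0)\le2pn$. Distribute its edges greedily into $r$ matchings of size at most $\lceil\xi n\rceil$. This is possible because an edge meets at most $8pn$ others, and at most $2pn/\xi$ matchings can be full. Extend these matchings one at a time to edge-disjoint Hamilton cycles, using Lemma~\ref{lem:link} and unused edges of $D-E(R_0)$. The unused edges always form a $(\nu/10)$-expander, by Lemma~\ref{lem:stable}(a). The union of the $r$ cycles contains $R_0$.
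\end{proof}

\subsection{Linear forests in acyclic digraphs}

\begin{lem}\label{lem:acyclic}
Let $A$ be an acyclic digraph and $p\ge\Delta^0(A)$ an integer. Then $A$ decomposes into $p$ linear forests, possibly empty, such that each vertex $v$ lies in exactly $\max\{d_A^+(v),d_A^-(v)\}$ of them and is an end in exactly $|\ex_A(v)|$ of them.
\end{lem}

\begin{proof}
Form a bipartite multigraph with vertices $v^+,v^-$ for each $v$, an edge $u^+v^-$ for each $uv\in E(A)$, and $p-\max\{d_A^+(v),d_A^-(v)\}$ further edges $v^+v^-$ for each $v$. By K\"onig's Theorem it has a proper edge coloring with $p$ colors. As $A$ is acyclic, the edges of $A$ of any one color form a linear forest. Suppose that $d_A^+(v)\ge d_A^-(v)$, the other case being symmetric. Then $v^+$ sees every color. Hence every color on an edge of $A$ entering $v$ also appears on an edge of $A$ leaving $v$, and both counts follow.
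\end{proof}

\section{Proof of Theorem~\ref{thm:expander}}

Let $V$ be a set of $n$ vertices. A sequence $M_1,\dots,M_k$ of nonempty matchings of new edges on $V$ is \emph{$\ve$-sparse} if each $M_i$ has at most $\sqrt n$ edges and each vertex is covered by at most $\ve n$ of the matchings. An \emph{extension} of this sequence in a digraph $G$ on $V$ is a sequence of cycles $C_1,\dots,C_k$ such that $M_i\subseteq E(C_i)$ and the sets $E(C_i)\setminus M_i$ are pairwise disjoint subsets of $E(G)$.

Given a partition $V=V_1\cup V_2$, an edge is \emph{crossing} if it has one end in each part. A set of edges is \emph{balanced} if it has as many edges from $V_1$ to $V_2$ as from $V_2$ to $V_1$. We deduce Theorem~\ref{thm:expander} from the following statement.

\begin{thm}\label{thm:reduced}
Let $0<1/n\ll\ve\ll\nu'\ll\xi\ll\nu$, let $q=\lceil\xi n\rceil$, and let $k\le2n$. Let $G$ be a $\nu$-expander on an $n$-set $V=V_1\cup V_2$, where $V_1,V_2$ are disjoint, $|V_j|\ge n/3$, and $G[V_j]$ is a $\nu$-expander for $j=1,2$. Let $M_1,\dots,M_k$ be $\ve$-sparse, with $E(G)\cup\bigcup_iM_i$ balanced. Suppose that for each $v\in V$ we are given an integer $m(v)\le k$ with $d_G^\pm(v)=m(v)+q\pm\ve n$. Then $M_1,\dots,M_k$ has an extension in $G$ such that
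\begin{enumerate}[(1)]
\item each vertex $v$ lies on exactly $m(v)$ of the cycles;
\item the cycles contain all crossing edges of $G$;
\item for $j=1,2$, the unused edges of $G[V_j]$ form a $\nu'$-expander on $V_j$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:expander} Assuming Theorem~\ref{thm:reduced}]
By (i) and Lemma~\ref{lem:equiv}(a), $D$ is a $\nu_0$-expander, where $\nu_0=\nu^2/2$. Choose constants with
\[
0<1/n\ll\ve\ll\nu'\ll\xi\ll\nu_1\ll\nu_0,
\]
and let $W=\{v\mid s(v)+t(v)>\ve n\}$. Then $|W|\le2/\ve$.

\medskip
\noindent{\bf Step 1: Removing the edges inside $W$.}
We delete at most $|W|^2$ Hamilton paths. Each starts at a vertex $a$ with $s(a)>0$ and ends at a vertex $b$ with $t(b)>0$, and after deleting it we decrease $s(a)$, $t(b)$ and $k$ by one. This preserves (ii), (iii), and the equality in (i). The common value in (i) stays at least $2\alpha n/3$, and $D$ remains a $(\nu_0/10)$-expander.

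Suppose that $ww'$ is an edge of $D[W]$. Let
\[
A=\{a\neq w'\mid s(a)>0\},\qquad B=\{b\ne w\mid t(b)>0\}.
\]
By (i) and (ii),
\begin{equation}\label{eq:mass}
\sum_{a\in A}s(a)\ge t(w')+\tfrac23\alpha n,\qquad \sum_{b\in B}t(b)\ge s(w)+\tfrac23\alpha n.
\end{equation}
Call $(a,b)\in A\times B$ \emph{bad} if $a=b$ or $(a,b)=(w,w')$. No two bad pairs have the same first entry or the same second entry. So if all pairs are bad, then $|A|=|B|=1$. However, by~\eqref{eq:mass}, the case $A=B$ contradicts (iii), and the case $A=\{w\}$, $B=\{w'\}$ gives $s(w)>t(w')>s(w)$. Hence some pair $(a,b)$ is not bad.

The edge $ww'$ and the new edge $ba$ form a linear forest. Lemma~\ref{lem:link} then gives a Hamilton path from $a$ to $b$ through $ww'$, which we delete. Repeating this, we may assume that $D[W]$ has no edges.

\medskip
\noindent{\bf Step 2: Fixing the routes.}
Choose pairs $(a_i,b_i)$, $i\in[1,k]$, in which each $v$ occurs $s(v)$ times as first entry and $t(v)$ times as second entry. We may assume that $a_i\ne b_i$ for all $i$. Indeed, if $(v,v)$ is a pair, then some other pair avoids $v$ because $s(v)+t(v)\le k$, and we exchange their second entries. Let $e_i$ be the new edge $b_ia_i$. In $D+\{e_1,\dots,e_k\}$, each vertex $v$ has indegree and outdegree
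\[
d(v):=d_D^+(v)+t(v)\le k.
\]
It suffices to decompose this multidigraph into cycles $C_1,\dots,C_k$ with $e_i\in E(C_i)$.

Put each vertex into one of two sets independently and uniformly at random, and delete $W$ from both to obtain $V_1$ and $V_2$. By Lemmas~\ref{lem:sample} and~\ref{lem:stable}(a), with probability $1-o(1)$ the following hold for $j=1,2$: we have $|V_j|\ge n/3$, both $D[V_j]$ and $D-V_j$ are $\nu_1$-expanders, and every vertex has at least $\nu_1n$ inneighbors and $\nu_1 n$ outneighbors in $V_j$.

The number of indices $i$ with $a_i,b_i\notin V_j$ has mean at least $k/4$. Its variance is at most $2\ve nk$, since a vertex outside $W$ occurs in at most $\ve n$ pairs. As $k\ge2\alpha n/3$, Chebyshev's inequality lets us fix a partition for which, in addition, this number is at least $k/5$ for $j=1,2$.

Let $q=\lceil\xi|V_1\cup V_2|\rceil$, and choose distinct vertices $x_1,y_1\in V_2$ and $x_2,y_2\in V_1$. Choose disjoint sets $Q_1,Q_2\subseteq[1,k]$ of size $q$ such that
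\[
a_i,b_i\notin V_j\cup\{x_j,y_j\}\quad\text{for all }i\in Q_j.
\]
Choose disjoint sets $E_1,E_2\subseteq E(D)$, where $E_j$ consists of $q$ edges from $x_j$ to $V_j$ and $q$ edges from $V_j$ to $y_j$.

For each $i\in Q_j$ in turn, apply Lemma~\ref{lem:link} to the unused edges of $D-V_j$ and the matching formed by $e_i$ and a new edge $x_jy_j$. This is possible by Lemma~\ref{lem:stable}(a), as $\xi\ll\nu_1$. Deleting $x_jy_j$ from the resulting cycle leaves a path $P_i$ from $y_j$ to $x_j$ that contains $e_i$ and has vertex set $V(D)\setminus V_j$. The paths $P_i$ are edge-disjoint and avoid $E_1\cup E_2$.

Let $I=[1,k]\setminus(Q_1\cup Q_2)$. Obtain $D_1$ from $D$ by deleting $E_1\cup E_2$ and the edges of all the paths $P_i$. In $D_1+\{e_i\mid i\in I\}$, each $w\in W$ has indegree and outdegree $d(w)-2q$. Each $v\in V_j$ has
\begin{equation}\label{eq:deg}
\text{outdegree }d(v)-q-\mathbf 1[vy_j\in E_j],\qquad\text{indegree }d(v)-q-\mathbf 1[x_jv\in E_j].
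\end{equation}
This includes the vertices $x_{3-j}$ and $y_{3-j}$. For example, $x_{3-j}$ loses $q$ incoming edges to the paths $P_i$ and $q$ outgoing edges to $E_{3-j}$.

\medskip
\noindent{\bf Step 3: Distributing the edges at $W$.}
For each $w\in W$, choose a set $I_w\subseteq I$ of size $d(w)-2q$ that contains every $i\in I$ with $w\in\{a_i,b_i\}$. This is possible because $s(w)+t(w)\le d(w)-2q\le|I|$. Then
\[
d^+_{D_1}(w)=|\{i\in I_w\mid b_i\ne w\}|,\qquad d^-_{D_1}(w)=|\{i\in I_w\mid a_i\ne w\}|,
\]
and both numbers are at least $\alpha n/2$.

For $i\in I$, let $F_i$ initially consist of $e_i$. Treat the vertices $w\in W$ one at a time. First assign the edges $wv$ of $D_1$ bijectively to the indices $i\in I_w$ with $b_i\ne w$, so that $v\notin V(F_i)$, and add each edge to its $F_i$. Then do the same with the edges $vw$ and the indices $i\in I_w$ with $a_i\ne w$. Throughout, each $F_i$ has at most $3|W|+2$ vertices, and each $v\notin W$ lies in at most $\ve n+2|W|$ of the $F_i$. So each bijection exists by Hall's Theorem.

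Now each $F_i$ is a linear forest whose ends lie outside $W$ and whose other vertices lie in $W$. Replace each component by a new edge from its first to its last vertex. This gives a matching $M_i$ on $V_1\cup V_2$ with $1\le|M_i|\le|W|+1$. Let $G=D_1-W$. The degrees in $G+\bigcup_{i\in I}M_i$ are given by~\eqref{eq:deg}. The outdegrees and the indegrees have the same sum over $V_1$, so the edge set of this multidigraph is balanced.

\medskip
\noindent{\bf Step 4: Completing the decomposition.}
By Lemma~\ref{lem:stable}(a), each of $G$, $G[V_1]$ and $G[V_2]$ is a $(\nu_1/10)$-expander. Apply Theorem~\ref{thm:reduced} to $G$ and $(M_i)_{i\in I}$, with $m(v)=d(v)-2q\le|I|$, and with $3\ve$ and $\nu_1/10$ in place of $\ve$ and $\nu$. In the $i$th cycle, replace the edges of $M_i$ by the corresponding components of $F_i$. We obtain edge-disjoint cycles $C_i$ with $e_i\in E(C_i)$ for $i\in I$. They cover all edges of $D_1$ except those of a $\nu'$-expander $U_j$ on $V_j$, for $j=1,2$.

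Add a vertex $z_j$ to $U_j$, with an edge $z_jv$ for each $x_jv\in E_j$ and an edge $vz_j$ for each $vy_j\in E_j$. By~\eqref{eq:deg} and Theorem~\ref{thm:reduced}(1), the resulting digraph is $q$-regular. It has no parallel edges, and it is a $(\nu'/10)$-expander by Lemma~\ref{lem:stable}(a). Hence it decomposes into $q$ Hamilton cycles, which we index arbitrarily by $Q_j$.

In the cycle with index $i$, replace the segment $uz_jv$ by the edge $uy_j$, the path $P_i$, and the edge $x_jv$. Since $P_i$ avoids $V_j$, the result is a cycle $C_i$, and it contains $e_i$. The cycles $C_1,\dots,C_k$ form the required decomposition.
\end{proof}

For the proof of Theorem~\ref{thm:reduced}, we first construct most of the cycles with the next lemma.

\begin{lem}\label{lem:approx}
Let $0<1/n\ll\ve\ll\gamma$ and $\gamma n\le k\le2n$. Let $H$ and $\Gamma$ be edge-disjoint digraphs on an $n$-set $V$, where $\Gamma$ is a $\gamma$-expander. Suppose that $d_H^\pm(v)=h(v)\pm\ve n$ and $0\le h(v)\le k$ for all $v\in V$. Then every $\ve$-sparse sequence $M_1,\dots,M_k$ has an extension in $H\cup\Gamma$ such that each vertex $v$ lies on at least $h(v)$ of the cycles, and the unused edges of $\Gamma$ form a $(\gamma/10)$-expander.
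\end{lem}

\begin{proof}
Choose $\gamma'$ and integers $a,b,L$, with $L$ even, such that
\[
\ve\ll1/b,\,1/L\ll1/a\ll\gamma'\ll\gamma.
\]
Let $N=abL$ and $p=\lfloor k/N\rfloor$. Split $[1,k]$ into $N$ \emph{blocks} of size $p$ and fewer than $N$ remaining indices, which we \emph{defer}. By a random splitting, decompose $H$ into $H_1,\dots,H_b$ with $d^\pm_{H_r}(v)=d_H^\pm(v)/b\pm n^{2/3}$ for all $r$ and $v$.

By Walecki's construction, $K_L$ decomposes into $L/2$ Hamilton paths, and each vertex is an end of exactly one of them. Taking both orientations of each, we decompose the complete digraph on $[1,L]$ into Hamilton paths $\pi_1,\dots,\pi_L$, with each vertex an end of exactly two.

We work in $b$ rounds, each dealing with $aL$ blocks. For every index in these blocks, we either construct its cycle or defer it. Round $r$ uses edges of $H_r$, and at most $4n/(ab)$ edges of $\Gamma$ at each vertex. So by Lemma~\ref{lem:stable}(a), the digraph $\Gamma_r$ of edges of $\Gamma$ that are unused at the start of round $r$ is a $(\gamma/10)$-expander.

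\medskip
\noindent{\bf Splitting $H_r$.}
Take two independent random partitions $V=S_1\cup\dots\cup S_a$ and $V=X_1\cup\dots\cup X_L$, placing each vertex independently and uniformly. Consider an edge $uv$ of $H_r$ whose ends are separated by both partitions, say $u\in X_x$ and $v\in X_y$. Choose $j$ uniformly among the $a-2$ indices with $u,v\notin S_j$, let $\pi_\ell$ be the path containing $xy$, and put $uv$ into a digraph $A_{j\ell}$ on $V\setminus S_j$. Each $A_{j\ell}$ is acyclic, since its edges follow $\pi_\ell$. Call a vertex \emph{$\ell$-extreme} if it lies in the first or the last class along $\pi_\ell$.

Condition on the classes of a vertex $v\notin S_j$. Unless $v$ is in the last class along $\pi_\ell$, the edges of $H_r$ leaving $v$ are put into $A_{j\ell}$ independently, each with probability $\frac{a-2}{a}\cdot\frac1L\cdot\frac1{a-2}=\frac1{aL}$. The same holds for edges entering $v$, unless $v$ is in the first class. By Chernoff's bound and Lemma~\ref{lem:sample}, we may fix an outcome with the following properties for all $j$ and $\ell$.
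\begin{enumerate}[(A)]
\item Every indegree and outdegree of a vertex $v$ in $A_{j\ell}$ is $h(v)/N\pm2\ve n$, except that indegrees in the first class and outdegrees in the last class are zero.
\item $|S_j|\ge n/(2a)$, and at most $4n/L$ vertices are $\ell$-extreme.
\item $\Gamma_r[S_j]$ is a $\gamma'$-expander, and every vertex has at least $\gamma'|S_j|$ inneighbors and $\gamma'|S_j|$ outneighbors in $S_j$ in $\Gamma_r$.
\end{enumerate}
Assign one block of this round to each pair $(j,\ell)$.

\medskip
\noindent{\bf The linear forests of a block.}
Fix $(j,\ell)$. By (A) we have $\Delta^0(A_{j\ell})\le p+3\ve n$. Decompose $A_{j\ell}$ into $\max\{p,\Delta^0(A_{j\ell})\}$ linear forests by Lemma~\ref{lem:acyclic}, and keep $p$ of them. Each $v\notin S_j$ lies in at least $h(v)/N-5\ve n$ of these. By adding $v$ as a one-vertex component to at most $6\ve n$ others, we ensure that
\begin{equation}\label{eq:share}
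\text{each $v\notin S_j$ lies in at least $h(v)p/k$ of the $p$ forests.}
\end{equation}
A vertex that is not $\ell$-extreme is now an end in at most $10\ve n$ of them.

Label the forests as $F_i$ by a uniformly random bijection with the block. For a fixed vertex $v$ and a fixed forest, at most $2\ve n$ matchings $M_i$ cover a neighbor of $v$ in that forest. Let $u=\lceil6\ve n\rceil$. The probability that $v$ has an $F_i$-neighbor in $V(M_i)$ for at least $u$ indices $i$ is at most
\[
\binom pu\frac{(2\ve n)^u}{p(p-1)\cdots(p-u+1)}=\frac{(2\ve n)^u}{u!}\le(e/3)^u.
\]
Fix a labeling for which this happens for no $v$. Let $F_i'$ be the linear forest $(F_i-V(M_i))\cup M_i$. Then $V(F_i)\subseteq V(F_i')$. A vertex that is not $\ell$-extreme is an end of $F_i'$ for at most $10\ve n+\ve n+6\ve n=17\ve n$ indices of the block.

Defer $i$ if more than $n/L$ ends of $F_i'$ are not $\ell$-extreme. This defers at most $17\ve Ln$ indices of the block. By (B), every other $F_i'$ has at most $5n/L$ components. It also has at most $2\sqrt n$ vertices in $S_j$.

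\medskip
\noindent{\bf Closing the forests.}
For each index $i$ of this round that is not deferred, in turn, apply Lemma~\ref{lem:link} to $F_i'$, its set $S_j$, and the unused edges of $\Gamma_r$. This gives a cycle $C_i\supseteq F_i'$ with vertex set $S_j\cup V(F_i')$. The cycle uses edges of $\Gamma$ at a vertex $v$ only if $v\in S_j$ or $v$ is an end of $F_i'$. Now $v\in S_j$ for $L$ blocks of the round, and $v$ is $\ell$-extreme for $2a$ blocks. So the number of edges of $\Gamma$ used at $v$ in this round never exceeds
\[
Lp+2ap+17\ve n\cdot aL\le\frac{4n}{ab}\le\frac{8|S_j|}{b}.
\]
This is the bound promised above. Together with (C) and Lemma~\ref{lem:stable}(a), it also shows that Lemma~\ref{lem:link} is applicable at every step, with $\gamma'/10$ in place of $\nu$.

\medskip
After the last round, at most $N+17\ve LNn\le n/a$ indices are deferred. For each of them in turn, extend $M_i$ to a Hamilton cycle $C_i$ by Lemma~\ref{lem:link}, using unused edges of $\Gamma$. In total at most $5n/a$ edges of $\Gamma$ are used at each vertex, so the unused edges always form a $(\gamma/10)$-expander.

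By~\eqref{eq:share}, each vertex $v$ lies on at least an $h(v)/k$ fraction of the cycles of every block. It also lies on all cycles whose index is in no block. Hence it lies on at least $h(v)$ cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Choose constants with $\ve\ll\gamma'\ll\gamma\ll\theta\ll\nu'$, and let $K=\lceil\theta n\rceil$ and $g=\lceil\gamma n\rceil$. By Lemma~\ref{lem:regular}, $G[V_j]$ has a spanning $(q+K-g)$-regular subdigraph $R_j$ that is a $10\nu'$-expander. By Lemmas~\ref{lem:stable}(a) and~\ref{lem:regular}, $G-E(R_1\cup R_2)$ has a spanning $g$-regular subdigraph $\Gamma$ that is a $\gamma'$-expander. Let $H$ consist of the remaining edges of $G$, and put $h(v)=m(v)-K$. Since $\delta^0(G)\ge\nu n$, we have
\[
d_H^\pm(v)=h(v)\pm\ve n\qquad\text{and}\qquad\nu n/2\le h(v)\le k-K.
\]

Apply Lemma~\ref{lem:approx}, with $\gamma'$ in place of $\gamma$, to extend $M_1,\dots,M_{k-K}$ in $H\cup\Gamma$. Say that $v$ lies on $h(v)+f(v)$ of these cycles, where $f(v)\ge0$. Let $J$ be the digraph of unused edges of $H\cup\Gamma$. Each $v$ has indegree and outdegree $h(v)+g\pm\ve n$ in $H\cup\Gamma$, and is covered by at most $\ve n$ of the matchings. Therefore
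\[
f(v)\le2\gamma n\qquad\text{and}\qquad\Delta^0(J)\le2\gamma n.
\]
As $J$ is a $(\gamma'/10)$-expander, it has at least $\gamma'n^2/50$ crossing edges in each direction.

Let $I$ be the set of the last $K$ indices. Every cycle is balanced and $R_1\cup R_2$ has no crossing edge, so $E(J)\cup\bigcup_{i\in I}M_i$ is balanced. The remaining $K$ cycles must cover the crossing edges of $J$, and exactly $f(v)$ of them must avoid each vertex $v$.

\medskip
\noindent{\bf Distributing the crossing edges.}
First add at most $|M_i|+2$ crossing edges of $J$ to each $M_i$ with $i\in I$, so that it becomes a balanced matching with at least one crossing edge. We do this greedily and use each edge at most once. Only $O(n^{3/2})$ edges are unavailable at any time, so there is always a choice.

The crossing edges of $J$ not yet assigned form a balanced set, with at least $\gamma'n^2/100$ edges in each direction. Each of them meets at most $8\gamma n$ others. By Hall's Theorem they can be grouped into pairs, each consisting of two vertex-disjoint edges in opposite directions. There are at most $\gamma n^2$ pairs.

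Assign the pairs one at a time. Give each to a matching that avoids its four vertices and has so far received fewer than $\sqrt\gamma\,n$ pairs. Every vertex is covered by at most $5\gamma n$ of the matchings, so at most $20\gamma n+\sqrt\gamma\,n<K$ indices are excluded. We obtain balanced matchings $M_i'\supseteq M_i$ for $i\in I$, each of size at most $3\sqrt\gamma\,n$. Every crossing edge of $J$ lies in exactly one of them.

Next choose sets $Y_i\subseteq V\setminus V(M_i')$ for $i\in I$, of size at most $\lceil\sqrt\gamma\,n\rceil$, so that each $v$ lies in exactly $f(v)$ of them. A greedy choice works again. When we place $v$, at most $5\gamma n$ indices have $v\in V(M_i')$, at most $2\gamma n$ already have $v\in Y_i$, and at most $2\sqrt\gamma\,n$ sets are full.

\medskip
\noindent{\bf The last $K$ cycles.}
For each $i\in I$ in turn, we extend $M_i'$ to a cycle $C_i$ on $V\setminus Y_i$ by unused edges of $R_1\cup R_2$. At most $K$ edges of $R_j$ are used at each vertex. So by Lemma~\ref{lem:stable}(a), the unused edges of $R_j-Y_i$ form a $\nu'$-expander $R_j'$ on $V_j\setminus Y_i$.

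Let $u_1v_1,\dots,u_rv_r$ be the edges of $M_i'$ from $V_1$ to $V_2$, and let $v_1'u_1',\dots,v_r'u_r'$ be those from $V_2$ to $V_1$. Here $r\ge1$. The new edges $v_1'v_1,\dots,v_r'v_r$ and the edges of $M_i'$ inside $V_2$ form a matching. By Lemma~\ref{lem:link}, it extends to a cycle on $V_2\setminus Y_i$ by edges of $R_2'$. Delete the edges $v_\ell'v_\ell$ from this cycle and add the crossing edges of $M_i'$. This gives $r$ vertex-disjoint paths with ends in $V_1$, whose interiors partition $V_2\setminus Y_i$.

Represent each of these paths by a new edge from its first to its last vertex. Together with the edges of $M_i'$ inside $V_1$, these edges form a matching. By Lemma~\ref{lem:link}, it extends to a cycle on $V_1\setminus Y_i$ by edges of $R_1'$. Putting the $r$ paths back gives $C_i$.

Each vertex $v$ now lies on $h(v)+f(v)+K-f(v)=m(v)$ cycles, which is (1). All crossing edges are covered, which is (2). Finally, the unused edges of $R_j$ form a $\nu'$-expander by Lemma~\ref{lem:stable}(a), which gives (3).
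\end{proof}

It remains to prove the corollaries. By Lemma~\ref{lem:equiv}(b), the conclusion of Theorem~\ref{thm:expander} holds for large $\mu$-expanders, for any fixed $\mu>0$ and $\alpha>0$. By Lemma~\ref{lem:equiv}(a), the digraph $D$ in the corollaries is a $\mu$-expander with $\mu=\nu^2/2$.

\begin{proof}[Proof of Corollary~\ref{cor:pn}]
We first reduce to the case $\ex(D)\le n$. By Lemma~\ref{lem:regular}, $D$ has a spanning regular subdigraph $R$ that is a $\mu'$-expander, for some constant $\mu'>0$. Every vertex has the same excess in $D$ and in $D-E(R)$. Let $u$ have positive excess. No edge of $D-E(R)$ leaves the set of vertices reachable from $u$ in this digraph, so that set contains a vertex of negative excess. Deleting a path of $D-E(R)$ from $u$ to such a vertex lowers $\ex(D)$ by one. If $\ex(D)>n$, we repeat this until the excess is $n$, which still exceeds the maximum semidegree. Thus it suffices to treat $\mu'$-expanders with $\ex(D)\le n$.

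If $\ex(D)\ge\Delta^0(D)$, let $k=\ex(D)$. Otherwise let $k=\Delta^0(D)+1$. In both cases $k\le n$. Let $r(v)=1$ for exactly $k-\ex(D)$ vertices and $r(v)=0$ for the others, and define $s$ and $t$ as in~\eqref{eq:st} with $D$ in place of $T$. Conditions (i)--(iii) hold with $\mu'/2$ in place of $\alpha$, so $\pn(D)\le k$. Together with $\pn(D)\ge\tex(D)$, this proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Let $z$ be a vertex of outdegree $k=\Delta^0(D)\le n-1$. By Lemma~\ref{lem:stable}(a), $D-z$ is a $(\mu/10)$-expander. For $v\ne z$, let $s(v)=\mathbf 1[zv\in E(D)]$ and $t(v)=\mathbf 1[vz\in E(D)]$. Then $D-z$ satisfies (i)--(iii) with $\alpha/2$ in place of $\alpha$. Apply Theorem~\ref{thm:expander}, and close each of the $k$ paths into a cycle through $z$.
\end{proof}

\end{document}
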